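\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\ZC}{\mathscr{Z}(\mathscr{C})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
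\newcommand{\sHom}{\widehat{\operatorname{Hom}}{}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\stars}{\medskip\begin{center}*\quad *\quad *\end{center}\medskip}

\begin{document}

\title{Polynomial identities from centres in extension categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza and Kowalzig studied the cup product on $\Ext$ groups from a comonoid to a monoid,
assuming that both are central, that both are braided (co)commutative, and that they form a
commuting pair. We determine what can still be said in a finite tensor category of arbitrary
characteristic when all three assumptions are dropped. The cup product algebra always satisfies a
polynomial identity, and its Gelfand-Kirillov dimension is smaller than the Loewy length of the
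category; this bound is sharp. The same holds for the Yoneda algebra of every object, also in exact
module categories. These properties are predicted by the finite generation conjecture of Etingof
and Ostrik, and we prove them without any hypothesis on cohomology. In particular, all $\Ext$
groups grow polynomially as soon as the Yoneda algebra of the simple objects is finitely generated
as a noncommutative algebra. We also show that the conjecture of Fiorenza and Kowalzig fails
without exactness, both for the monoidal product and for the coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In a monoidal abelian category $(\C,\otimes,\one)$ with exact product, the algebra
$\Ext^\bullet_\C(\one,\one)$ is graded commutative \cite{SA}. For a comonoid $X$ and a monoid $Z$,
the groups $\Ext^\bullet_\C(X,Z)$ still carry a cup product, but its factors can no longer be
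exchanged. Extending work of Schwede \cite{Schw}, Fiorenza and Kowalzig \cite{FK} isolated three
conditions that restore the symmetry: $X$ and $Z$ should lie in the weak monoidal centres, they
should be braided (co)commutative there, and they should form a commuting pair. They conjectured
that $\Ext^\bullet_\C(X,Z)$ is then a Gerstenhaber algebra, and constructed such a structure for
modules over bialgebroids. For finite tensor categories and $X=\one$, Schweigert and Woike
\cite{SW} obtained an $E_2$-structure on cochains.

Many of the cup product algebras met in representation theory violate these conditions. The main
example is the Yoneda algebra $\Ext^\bullet_\C(Y,Y)\simeq\Ext^\bullet_\C(\one,Y\otimes Y^\vee)$ of
an object $Y$. What one expects of it is dictated by the central problem on the cohomology of finite
tensor categories \cite[Conj.~2.18]{EO}:

\begin{conj*}[Etingof-Ostrik]
For a finite tensor category $\C$, the algebra $\Ext^\bullet_\C(\one,\one)$ is finitely generated,
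and $\Ext^\bullet_\C(\one,Y)$ is a finitely generated module over it for every object $Y$.
\end{conj*}

This is known, for instance, for finite group schemes \cite{FS}, for small quantum groups
\cite{GK}, and for many pointed Hopf algebras \cite{AAPW}; see \cite{NP,Ber} for reductions and
reformulations. Where it holds, each Yoneda algebra is a finite module over its centre, and hence
satisfies a polynomial identity. Its growth is then polynomial, of a degree controlled by the Loewy
length \cite{BIKO,BPW}. The proofs of these facts begin with a supply of central cohomology classes,
and finding such classes is the difficult part of the conjecture.

We show that the identity, and the growth bound for finitely generated subalgebras, hold whether or
not such classes exist. Write $\ell$ for the largest Loewy length of a projective object of $\C$.

\begin{theorem*}[Theorem \ref{main}]
Let $\C$ be a finite tensor category over an algebraically closed field of any characteristic. Let
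$\bA$ be the cup product algebra $\Ext^\bullet_\C(X,Z)$ of an arbitrary comonoid $X$ and an
arbitrary monoid $Z$, or the Yoneda algebra of an object in an exact module category over $\C$.
\begin{enumerate}
\item $\bA$ satisfies a polynomial identity.
\item Every finitely generated graded subalgebra of $\bA$ has dimension $O(n^{\ell-2})$ in degree
$n$. In particular, $\GK\bA\le \ell-1$.
\item If $\bA$ grows exponentially, then so does its number of generators, and at the same rate.
\end{enumerate}
\end{theorem*}

The bound in (2) is attained for every $\ell$. As a consequence, if the Yoneda algebra of the
simple objects is finitely generated, for example if it is generated in degrees zero and one, then
every object of $\C$ has complexity at most $\ell-1$. We are not aware of an earlier result of this
kind for general finite tensor categories in positive characteristic.

We do not prove the Etingof-Ostrik conjecture, and we do not prove that all $\Ext$ groups grow
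polynomially. Part (3) locates what is missing for the growth: products cannot create exponential
growth, so that only the number of algebra generators remains to be bounded.

\stars

The identity comes from the centre. By adjunction, any monoid in $\C$ can be replaced with a monoid
$Z$ in the Drinfel'd centre without changing the cup product algebra. There, as in \cite{FK}, the
factors of a product can be reordered by means of the braiding. If $Z$ is commutative, the braiding
disappears into the multiplication. If it is not, each of the $n!$ orderings of $n$ classes is
still governed by a morphism $Z^{\otimes n}\to Z$, and these morphisms lie in a vector space whose
dimension is only exponential in $n$. They must therefore be linearly dependent.

For the growth, Shirshov's height theorem reduces arbitrary products to products of boundedly many
powers. We place these powers on different tensor factors, where they commute. It then remains to
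bound the number of algebraically independent self-extensions that commute on the level of chains,
which we do by a ghost argument at a generic point.

Comparing $n!$ with an exponential bound is Regev's method for producing identities \cite{Reg}. The
passage from $\C$ to its centre has been used for cohomological questions in \cite{NP,SW}. Bounds
by ghost maps between Koszul objects are taken from \cite{Rou,BIKO}. The bound in \cite{BIKO}
assumes a central action of a noetherian ring with finitely generated cohomology, and Proposition
\ref{independent} is a version that needs neither centrality nor finite generation.

\stars

Exactness cannot be dispensed with. The abstract of \cite{FK} proposes the Gerstenhaber structure
for all monoidal categories enriched over abelian groups. In \S\ref{cusp} we find a free algebra
inside $\Ext^\bullet(\one,\one)$ for a category of bimodules. In \S\ref{nonflat} we show that the
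conjecture also fails for a non-flat comonoid in a category with enough flat projectives.

Throughout, $k$ is an algebraically closed field and, except in \S\S\ref{cusp}--\ref{nonflat}, $\C$
is a finite tensor category over $k$. Monoids and comonoids are (co)unital, and associators are
suppressed. The background we use is collected in Appendix \ref{app}.

\section{Products in extension categories}\label{products}

\subsection{The cup product}

We write $\circ$ for the Yoneda product. Since $\otimes$ is exact in each variable, an extension can
be tensored with an object on either side. For $f\in\Ext^p_\C(X,Y)$ and $g\in\Ext^q_\C(X',Y')$, put
\begin{equation}\label{interchange}
f\otimes g:=(f\otimes Y')\circ(X\otimes g)=(-1)^{pq}\,(Y\otimes g)\circ(f\otimes X').
\end{equation}
The second equality is the usual interchange law \cite{SA}; see \cite[\S1.2]{FK} for its
description by extensions. If $f$ and $g$ are represented by chain maps between projective
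resolutions, then $f\otimes g$ is represented by their tensor product.

For a comonoid $(X,\Delta,\varepsilon)$ and a monoid $(Z,\mu,\eta)$, the cup product
\[
f\cup g:=\mu\circ(f\otimes g)\circ\Delta
\]
makes $\Ext^\bullet_\C(X,Z)$ a graded algebra with unit $\eta\circ\varepsilon$. This is the product
of \cite[\S1.3]{FK}, whose definition does not involve a braiding. Writing
$\mu_n\colon Z^{\otimes n}\to Z$ for the iterated multiplication, we have for $X=\one$
\begin{equation}\label{iterated}
f_1\cup\dots\cup f_n=\mu_n\circ(f_1\otimes\dots\otimes f_n).
\end{equation}

\subsection{Reduction to a single monoid}

All algebras in the main theorem can be found inside those with $X=\one$.

\begin{lemma}\label{reduction}
\begin{enumerate}
\item If $M$ is an object of an exact module category $\M$ over $\C$, there is an isomorphism of
graded algebras
$\Ext^\bullet_\C(\one,\underline{\End}(M))\simeq\Ext^\bullet_\M(M,M)$. In particular,
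$\Ext^\bullet_\C(Y,Y)\simeq\Ext^\bullet_\C(\one,Y\otimes Y^\vee)$ for every $Y\in\C$.
\item For a comonoid $X$ and a monoid $Z$, the algebra $\Ext^\bullet_\C(X,Z)$ is isomorphic to a
graded subalgebra of $\Ext^\bullet_\C(X\otimes Z,X\otimes Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $-\otimes M\colon\C\to\M$ and its right adjoint $\underline{\Hom}(M,-)$ are both
exact, so the adjunction extends to $\Ext$ groups. Hence, if $Z=\underline{\End}(M)$ and
$a\colon Z\otimes M\to M$ is the action, the map $f\mapsto a\circ(f\otimes M)$ is bijective. From
$a\circ(\mu\otimes M)=a\circ(Z\otimes a)$ we get
\[
a\circ((f\cup g)\otimes M)
=a\circ(Z\otimes a)\circ(f\otimes Z\otimes M)\circ(g\otimes M)
=a\circ(f\otimes M)\circ a\circ(g\otimes M),
\]
so it is multiplicative. The last assertion is the case $\M=\C$.

(2) Set $\Phi(f):=(X\otimes\mu)\circ(X\otimes f\otimes Z)\circ(\Delta\otimes Z)$. The (co)unit
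axioms give $\Phi(\eta\circ\varepsilon)=\id$ and
$(\varepsilon\otimes Z)\circ\Phi(f)\circ(X\otimes\eta)=f$, so that $\Phi$ is injective. By
(co)associativity, both $\Phi(f)\circ\Phi(g)$ and $\Phi(f\cup g)$ are equal to
\[
(X\otimes\mu_3)\circ(X\otimes f\otimes g\otimes Z)\circ(\Delta_3\otimes Z),
\]
where $\Delta_3\colon X\to X^{\otimes3}$ is the iterated comultiplication.
\end{proof}

\subsection{Moving a monoid into the centre}

Let $F\colon\ZC\to\C$ be the forgetful functor from the Drinfel'd centre, and let $I$ be its right
adjoint. As $F$ is monoidal, $I$ is lax monoidal. Thus, for any monoid $Z$ in $\C$, the object
$I(Z)$ is a monoid in $\ZC$ and the counit $\kappa\colon FI(Z)\to Z$ is a morphism of monoids.

\begin{lemma}\label{centre}
The map $f\mapsto\kappa\circ F(f)$ is an isomorphism of graded algebras
\[
\Ext^\bullet_{\ZC}(\one,I(Z))\xrightarrow{\ \simeq\ }\Ext^\bullet_\C(\one,Z).
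\]
\end{lemma}

\begin{proof}
It is bijective because $F$ and $I$ are adjoint and exact, see \S\ref{appcentre}. It is
multiplicative because $F$ is monoidal and $\kappa$ is a morphism of monoids.
\end{proof}

So centrality can always be arranged. In general, $I(Z)$ will not be braided commutative.

\section{Identities and growth for finite tensor categories}\label{identities}

\subsection{Reordering a product}

Let $\B$ be a braided finite tensor category with braiding $\sigma$. For each object $V$, the
transformations $\sigma_{-,V}$ and $\sigma_{V,-}$ are isomorphisms of exact functors, and hence are
natural with respect to extension classes as well. Together with \eqref{interchange} and
$\sigma_{\one,\one}=\id$, this gives
\begin{equation}\label{swap}
\sigma_{Z,Z}\circ(f\otimes g)=(-1)^{|f||g|}\,g\otimes f
\end{equation}
for homogeneous $f,g\in\Ext^\bullet_\B(\one,Z)$.

For each $w\in S_n$, fix a sequence of adjacent transpositions that rearranges $(1,\dots,n)$ into
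$(w(1),\dots,w(n))$. Let $\sigma_w\in\End(Z^{\otimes n})$ be the corresponding composite of
braidings. For $\pi\in(\mathbb{Z}/2)^n$, let $\epsilon_\pi(w)=\pm1$ be the Koszul sign of this
rearrangement for elements of parities $\pi$.

\begin{lemma}\label{reorder}
Let $Z$ be a monoid in $\B$, and let $f_1,\dots,f_n\in\Ext^\bullet_\B(\one,Z)$ be homogeneous of
parities $\pi$. Then
\[
f_{w(1)}\cup\dots\cup f_{w(n)}
=\epsilon_\pi(w)\,(\mu_n\circ\sigma_w)\circ(f_1\otimes\dots\otimes f_n).
\]
\end{lemma}

\begin{proof}
Repeated use of \eqref{swap} shows that
$\sigma_w\circ(f_1\otimes\dots\otimes f_n)=\epsilon_\pi(w)\,f_{w(1)}\otimes\dots\otimes f_{w(n)}$.
Now apply \eqref{iterated}.
\end{proof}

The point is that $\mu_n\circ\sigma_w$ is an ordinary morphism, which does not depend on the
classes $f_i$.

\subsection{The polynomial identity}

\begin{prop}\label{PI}
Let $Z$ be a nonzero monoid in $\C$, and put $D:=\FP(\C)\FP(Z)$.
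\begin{enumerate}
\item For any homogeneous $f_1,\dots,f_n\in\Ext^\bullet_\C(\one,Z)$, the products
$f_{w(1)}\cup\dots\cup f_{w(n)}$ with $w\in S_n$ span a space of dimension at most $D^{n+1}$.
\item The algebra $\Ext^\bullet_\C(\one,Z)$ satisfies a nonzero multilinear identity of degree
$\lceil 8D\rceil$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{centre}, we may work with the monoid $Z':=I(Z)$ in the braided category $\ZC$. By
\eqref{FPI}, it has Frobenius-Perron dimension $D$. Hence, by \eqref{hombound}, the space
$H_n:=\Hom_{\ZC}(Z'^{\otimes n},Z')$ has dimension at most $D^{n+1}$. Lemma \ref{reorder} shows that
the products in (1) lie in the image of $H_n$ under composition with
$f_1\otimes\dots\otimes f_n$. This proves (1).

For (2), consider the linear map
\[
\theta\colon kS_n\to\bigoplus_{\pi\in(\mathbb{Z}/2)^n}H_n,\qquad
w\mapsto\big(\epsilon_\pi(w)\,\mu_n\circ\sigma_w\big)_\pi .
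\]
If $\sum_wa_ww$ lies in its kernel, then by Lemma \ref{reorder}
\[
\textstyle\sum_wa_w\,f_{w(1)}\cup\dots\cup f_{w(n)}=0
\]
for all homogeneous $f_i$, and hence for all $f_i$ by multilinearity. The target of $\theta$ has
dimension at most $2^nD^{n+1}$. For $n\ge 8D$ we have $(4/e)^n>D$, and therefore
\[
n!\ge(n/e)^n\ge(2D)^n(4/e)^n>2^nD^{n+1}.
\]
So $\theta$ is not injective.
\end{proof}

\subsection{Commuting self-extensions}\label{commuting}

The result of this subsection does not involve the monoidal structure. Let $\Lambda$ be a
finite-dimensional self-injective $k$-algebra of Loewy length $\ell$.

\begin{prop}\label{independent}
Let $\bP$ be a resolution of a finite-dimensional $\Lambda$-module $Y$ by finitely generated
projectives. Let $y_1,\dots,y_r\colon\bP\to\bP[d]$ be pairwise commuting chain maps of the same
even degree $d>0$. If their classes in $\Ext^\bullet_\Lambda(Y,Y)$ are algebraically independent,
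then $r\le\ell-1$.
\end{prop}

Put $R:=k[y_1,\dots,y_r]$, regarded as a graded polynomial ring. Let $K:=k(c_2,\dots,c_r)$ be a
field of rational functions, and set
\[
z_j:=y_j-c_jy_1\in R\otimes_kK,\qquad j=2,\dots,r.
\]
These elements cut out a generic line. Their use is that they are regular on \emph{every} module
defined over $k$, finitely generated or not.

\begin{lemma}\label{generic}
Let $N$ be a graded $R$-module, and put $\widetilde N:=(N\otimes_kK)[y_1^{-1}]$. Then $z_j$ is
injective on $\widetilde N/(z_2,\dots,z_{j-1})\widetilde N$ for $2\le j\le r$. If an element of $N$
has zero image in $\widetilde N/(z_2,\dots,z_r)\widetilde N$, then it is annihilated by a nonzero
homogeneous element of $R$.
\end{lemma}

\begin{proof}
Let $N':=N[y_1^{-1}]$. Up to the unit $-y_1$, the element $z_j$ equals $c_j-y_j/y_1$, which is monic
and linear in $c_j$. It is therefore injective on $N'[c_j,\dots,c_r]$, with cokernel
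$N'[c_{j+1},\dots,c_r]$, on which $c_j$ acts as $y_j/y_1$. Now $\widetilde N$ is the localisation of
$N'[c_2,\dots,c_r]$ at all nonzero polynomials in the $c_j$, and localisation is exact. This gives
the first claim. It also identifies the last quotient with the localisation of $N'$ at all nonzero
polynomials in the ratios $y_j/y_1$, which gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{independent}]
We may assume $r\ge1$. Then $Y$ is not projective, and $\ell\ge2$. We work in the stable category of
$\Lambda_K:=\Lambda\otimes_kK$, viewed as the quotient of the bounded derived category by the
perfect complexes \cite{Ric}, and write $\sHom^\bullet$ for its graded morphism spaces. For objects
defined over $k$, these spaces are obtained from those over $\Lambda$ by extension of scalars. As
$k$ is algebraically closed, the same is true of the simple modules, and $\Lambda_K$ has Loewy
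length $\ell$.

Put $Q_1:=\bP\otimes_kK$, and for $j=2,\dots,r$ let $Q_j$ be the mapping cone of $z_j$ on
$Q_{j-1}$. The $y_i$ commute as chain maps and have even degree. Thus $R\otimes_kK$ acts on every
$Q_j$ by chain maps, and all arrows in the triangles
\begin{equation}\label{triangle}
Q_{j-1}[-d]\xrightarrow{\ z_j\ }Q_{j-1}\longrightarrow Q_j\xrightarrow{\ g_j\ }Q_{j-1}[1-d]
\end{equation}
commute with this action. Omitting shifts, let $g:=g_2\circ\dots\circ g_r\colon Q_r\to Q_1$; for
$r=1$, this is the identity.

\smallskip
\noindent\emph{Step 1: $g\circ y_1^m\ne0$ for all $m\ge0$.}
Let $N$ be the graded stable endomorphism algebra of $Y$ over $\Lambda$, with $R$ acting by
precomposition. It agrees with $\Ext^\bullet_\Lambda(Y,Y)$ in positive degrees. By algebraic
independence, no nonzero homogeneous element of $R$ annihilates $1\in N$.

Apply $\sHom^\bullet(-,Q_1)$ to \eqref{triangle}, and invert the action of $y_1$ on the source. We
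claim that precomposition with $g_2\circ\dots\circ g_j$ induces an isomorphism
\[
\widetilde N/(z_2,\dots,z_j)\widetilde N\simeq\sHom^\bullet(Q_j,Q_1)[y_1^{-1}].
\]
For $j=1$ this is clear. If it holds for $j-1$, then $z_j$ is injective on
$\sHom^\bullet(Q_{j-1},Q_1)[y_1^{-1}]$ by Lemma \ref{generic}. The long exact sequence then
identifies its cokernel with $\sHom^\bullet(Q_j,Q_1)[y_1^{-1}]$ by means of $g_j$, as claimed. For
$j=r$, the class of $1$ corresponds to $g$, and it is nonzero by the second part of Lemma
\ref{generic}.

\smallskip
\noindent\emph{Step 2: the $g_j$ are ghosts.}
Consider the cohomological functors
\[
H_j(T):=\sHom^\bullet(T,Q_j)[y_1^{-1}],
\]
where $y_1$ now acts on the target. The map $g_j$ induces a natural transformation
$H_j\to H_{j-1}$, and we claim that it vanishes on each simple module $S\otimes_kK$. Let $N_S$ be
the $R$-module of graded stable morphisms from $S$ to $Y$. Suppose inductively that
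\[
H_{j-1}(S\otimes_kK)\simeq\widetilde{N_S}/(z_2,\dots,z_{j-1})\widetilde{N_S}.
\]
By Lemma \ref{generic}, $z_j$ is injective on this module. In the long exact sequence of
\eqref{triangle}, the map induced by $g_j$ is therefore zero, and $H_j(S\otimes_kK)$ is the
cokernel of $z_j$. This proves the claim and continues the induction.

\smallskip
\noindent\emph{Step 3: conclusion.}
A composite of $s$ consecutive transformations from Step 2 vanishes on every module $T$ of Loewy
length at most $s$. Indeed, the first one sends any element of $H_j(T)$ to an element whose
restriction to the socle of $T$ is zero. That element comes from $H_{j-1}(T/\operatorname{soc}T)$,
and one concludes by induction on $s$.

The object $Q_r$ is stably isomorphic to a module without projective summands. Since $\Lambda_K$ is
self-injective, such a module is annihilated by the socle of $\Lambda_K$, and so has Loewy length
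at most $\ell-1$. If $r\ge\ell$, the composite of the $r-1$ transformations therefore kills
$\id\in H_r(Q_r)$. This says that $y_1^m\circ g=0$ for some $m$. As $y_1^m\circ g=g\circ y_1^m$, it
contradicts Step 1.
\end{proof}

\subsection{Products of powers}

We return to $\C$. As an abelian category, it is the category of finite-dimensional modules over a
self-injective algebra of Loewy length $\ell$, so that Proposition \ref{independent} applies. The
next lemma uses the monoidal product to make arbitrary classes commute.

\begin{lemma}\label{powers}
Let $Z$ be a monoid in $\C$, and let $v_1,\dots,v_h\in\Ext^\bullet_\C(\one,Z)$ be homogeneous. The
graded subspace spanned by the products
\[
v_1^{m_1}\cup\dots\cup v_h^{m_h},\qquad m_1,\dots,m_h\ge0,
\]
has dimension $O(n^{\ell-2})$ in degree $n$.
\end{lemma}

\begin{proof}
Let $L_i:=\mu\circ(v_i\otimes Z)\in\Ext^\bullet_\C(Z,Z)$. Then $L_i\circ f=v_i\cup f$ for all
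$f\in\Ext^\bullet_\C(\one,Z)$, and so $v_i^m=L_i^m\circ\eta$. Put $Y:=Z^{\otimes h}$ and
\[
\lambda_i:=Z^{\otimes(i-1)}\otimes L_i\otimes Z^{\otimes(h-i)}\in\Ext^\bullet_\C(Y,Y).
\]
By \eqref{interchange} and \eqref{iterated},
\[
v_1^{m_1}\cup\dots\cup v_h^{m_h}
=\mu_h\circ\lambda_1^{m_1}\circ\dots\circ\lambda_h^{m_h}\circ\eta^{\otimes h}.
\]
The subspace in question is thus the image, under a linear map of degree zero, of the subalgebra
$\bS\subset\Ext^\bullet_\C(Y,Y)$ generated by the $\lambda_i$. It suffices to bound the growth of
$\bS$.

For $i\ne j$, equation \eqref{interchange} gives
$\lambda_i\circ\lambda_j=(-1)^{|v_i||v_j|}\lambda_j\circ\lambda_i$. Choose an even integer $d>0$
that is divisible by all the positive degrees $|v_i|$. For $|v_i|>0$, put
$y_i:=\lambda_i^{d/|v_i|}$. These elements are central in $\bS$, and generate a commutative graded
subalgebra $\bS'$. The remaining $\lambda_i$ belong to the finite-dimensional algebra $\End(Y)$, so
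that $\bS$ is a finite module over $\bS'$. If $r$ is the Krull dimension of $\bS'$, then $\bS$ has
dimension $O(n^{r-1})$ in degree $n$, and some $r$ of the $y_i$ are algebraically independent.

Choose a projective resolution $\bP_Z$ of $Z$, and represent each $L_i^{d/|v_i|}$ by a chain map
$\bP_Z\to\bP_Z[d]$. The complex $\bP_Z^{\otimes h}$ is a projective resolution of $Y$. On it, $y_i$
is represented by this chain map acting on the $i$-th factor. Maps of even degree acting on
different factors commute, so Proposition \ref{independent} gives $r\le\ell-1$.
\end{proof}

\subsection{The main theorem}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $\C$ be a finite tensor category whose projective objects have Loewy length at most $\ell$. Let
$\bA$ be either $\Ext^\bullet_\C(X,Z)$ for a comonoid $X$ and a monoid $Z$ in $\C$, or
$\Ext^\bullet_\M(M,M)$ for an object $M$ of an exact module category $\M$ over $\C$.
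\begin{enumerate}
\item The algebra $\bA$ satisfies a nonzero multilinear polynomial identity.
\item Every finitely generated graded subalgebra $\bB\subset\bA$ satisfies
$\dim\bB^n=O(n^{\ell-2})$. In particular, $\GK\bA\le\ell-1$.
\item Suppose that $\bA$ has a system of homogeneous generators with $g_n<\infty$ members in degree
$n$. If $0<t<1$ and $\sum_ng_nt^n<\infty$, then $\sum_n\dim\bA^n\,t^n<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{reduction}, $\bA$ is a graded subalgebra of $\Ext^\bullet_\C(\one,Z')$ for a monoid
$Z'$, which we may assume to be nonzero. Put $D:=\FP(\C)\FP(Z')$. Part (1) is then Proposition
\ref{PI}(2).

(2) The algebra $\bB$ has a finite set of homogeneous generators and satisfies a multilinear
identity. By Shirshov's theorem, recalled in \S\ref{appPI}, there are finitely many tuples
$(v_1,\dots,v_h)$ of words in the generators such that $\bB$ is spanned by the products
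$v_1^{m_1}\cup\dots\cup v_h^{m_h}$. Applying Lemma \ref{powers} to each tuple gives the bound on
$\dim\bB^n$. Any finite-dimensional subspace $V\subset\bA$ lies in such a subalgebra $\bB$, and in
degrees at most $c$ for some $c$. Products of at most $n$ elements of $V$ then lie in
$\bB^{\le cn}$, which has dimension $O(n^{\ell-1})$.

(3) Choose $m\ge1$ with $D^2t^m\le\frac12$. Let $\bB$ be the subalgebra generated by the generators
of degree less than $m$. By (2), the sum $P_\bB(t):=\sum_n\dim\bB^n\,t^n$ is finite. Fix a
homogeneous basis of $\bB$. By a \emph{letter} we mean a pair $u=(x,b)$, where $x$ is a generator
of degree at least $m$ and $b$ is a member of this basis; we also write $u$ for the product
$x\cup b$. Every letter has degree at least $m$, and
\[
\textstyle\sum_ut^{|u|}\le P_\bB(t)\sum_ng_nt^n<\infty .
\]
The algebra $\bA$ is spanned by the products $b\cup u_1\cup\dots\cup u_s$, where $b$ is in the basis
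and $u_1,\dots,u_s$ are letters. For a fixed multiset of $s\ge1$ letters, their products in all
possible orders span a space of dimension at most $D^{s+1}\le D^{2s}$, by Proposition \ref{PI}(1).
Summing over all multisets, we obtain
\[
\sum_n\dim\bA^n\,t^n\le P_\bB(t)\prod_u\big(1-D^2t^{|u|}\big)^{-1}.
\]
The product converges, because $D^2t^{|u|}\le\frac12$ and $\sum_ut^{|u|}<\infty$.
\end{proof}

Let $G$ be the direct sum of the simple objects of $\C$, one from each isomorphism class, and put
$\bE:=\Ext^\bullet_\C(G,G)$.

\begin{cor}\label{complexity}
Let $\C$ be a finite tensor category.
\begin{enumerate}
\item Any algebraically independent family of homogeneous classes of positive even degree in
$\Ext^\bullet_\C(\one,\one)$ has at most $\ell-1$ members.
\item If $\bE$ is finitely generated as an algebra, then $\dim\Ext^n_\C(V,W)=O(n^{\ell-2})$ for all
objects $V$ and $W$. In other words, every object has complexity at most $\ell-1$.
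\item If $\bE$ has a system of generators of subexponential growth, then all $\Ext$ groups in $\C$
have subexponential growth.
\end{enumerate}
\end{cor}

\begin{proof}
A polynomial ring in $r$ variables has Gelfand-Kirillov dimension $r$, which gives (1). By the long
exact sequences, $\dim\Ext^n_\C(V,W)\le\len(V)\len(W)\dim\bE^n$. So (2) and (3) follow from the
corresponding parts of Theorem \ref{main}.
\end{proof}

\begin{rem}
The hypothesis in (2) is a necessary condition for the Etingof-Ostrik conjecture to hold for $\C$.
It makes no reference to the monoidal structure or to central classes, and it can often be read off
from a presentation of the algebra $\Lambda$ underlying $\C$. For general self-injective algebras
it does not limit the growth at all, as the examples in \S\ref{blocks} show.
\end{rem}

\section{Examples}\label{examples}

\subsection{Hopf algebras and coideal subalgebras}

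Let $H$ be a finite-dimensional Hopf algebra over $k$, and $M$ a nonzero finite-dimensional
$H$-module. By Lemma \ref{reduction} and Proposition \ref{PI}, the algebra $\Ext^\bullet_H(M,M)$
satisfies an identity of degree $8\dim H\,(\dim M)^2$. Its Gelfand-Kirillov dimension is smaller
than the Loewy length of $H$.

The modules over a left coideal subalgebra $B\subset H$ form an exact module category over the
$H$-modules \cite{Skr,AM}. Theorem \ref{main} therefore applies to $\Ext^\bullet_B(M,M)$ for every
finite-dimensional $B$-module $M$. This includes every finite-dimensional Nichols or pre-Nichols
algebra $B$ over a finite group, as a coideal subalgebra of its bosonisation. In particular, in any
characteristic, the subalgebra of $\Ext^\bullet_B(k,k)$ generated in degree one has polynomial
growth.

The bound in Theorem \ref{main}(2) is sharp. In characteristic $2$, take the group algebra of
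$(\mathbb{Z}/2)^r$. In other characteristics, take the bosonisation over $\mathbb{Z}/2$ of an
exterior algebra on $r$ generators. In both cases $\ell=r+1$, and $\Ext^\bullet_H(k,k)$ has Krull
dimension $r$.

\subsection{Blocks}\label{blocks}

The commutativity of $\Ext^\bullet_\C(\one,\one)$ concerns only the block containing $\one$. Theorem
\ref{main} applies to all blocks.

\begin{cor}
Let $\Gamma$ be the basic algebra of a block of an exact module category over a finite tensor
category. If $\Gamma$ is Koszul, then its Koszul dual satisfies a polynomial identity and has
polynomial growth. Moreover, all roots of the determinant of the graded Cartan matrix $C(t)$ of
$\Gamma$ are roots of unity.
\end{cor}

\begin{proof}
The Koszul dual is the Yoneda algebra of the simple objects in the block, and it is generated in
degrees zero and one. So the first claims follow from Theorem \ref{main}. Its matrix Hilbert series
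$P(t)$ then converges for $|t|<1$. Up to transposition, $C(t)P(-t)$ is the identity matrix
\cite[Lem.~2.11.1]{BGS}, so $\det C(t)$ has no zeros in the open unit disc. It is an integer
polynomial with constant term $1$. The inverses of its roots are thus algebraic integers, all of
whose conjugates lie in the closed unit disc, and Kronecker's theorem applies.
\end{proof}

For example, a connected graded Frobenius algebra with Hilbert series $1+mt+t^2$ is Koszul if
$m\ge2$. For $m\ge3$ its Yoneda algebra is finitely generated and grows exponentially, and it is not
Morita equivalent to such a block. Neither is $k\langle x,y\rangle/(x^2,y^2,xy+qyx)$ if
$q\in k^\times$ is not a root of unity. Here the growth is polynomial, but the Koszul dual is a
quantum plane which satisfies no polynomial identity.

\subsection{Bimodules over a non-flat base}\label{cusp}

The basic bialgebroid in \cite{FK} is the enveloping algebra of an algebra $A$ over a commutative
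ring. Its modules are $A$-bimodules, with product $\otimes_A$ and unit $A$. If $A$ is not flat over
the ground ring, then neither commutativity nor any other identity need survive, already for
$X=Z=\one$.

\begin{prop}
Let $\operatorname{char}k\ne2$, let $A=k[t]$, and let $U:=A\otimes_{k[t^2,t^3]}A$. Then
$\Ext^\bullet_U(A,A)$ contains a free algebra on two generators, of degrees $2$ and $3$.
\end{prop}

\begin{proof}
We have $U=k[s,t]/(s^2-t^2,s^3-t^3)$. In the coordinates $u=s-t$ and $v=s+t$, this becomes
$U=k[u,v]/(uv,u^3)$, and $A=U/(u)=k[v]$. So $U$ is the fibre product of $k[v]$ and $k[u]/(u^3)$
over $k$. By \cite[Ch.~3, Prop.~1.1]{PP}, the algebra $T:=\Ext^\bullet_U(k,k)$ is the free product
of the corresponding two $\Ext$ algebras. The first has basis $1,a$ with $|a|=1$. The second
contains nonzero classes $b_1$ and $b_2$ of degrees $1$ and $2$.

Let $\partial\in\Ext^1_U(k,A)$ be the class of
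\[
0\to A\xrightarrow{\ v\ }A\xrightarrow{\ p\ }k\to0 .
\]
We may take $a=p\circ\partial$. Since $v$ acts as zero on $\Ext^\bullet_U(A,k)$, the long exact
sequence shows that $-\circ p\colon T\to\Ext^\bullet_U(A,k)$ is surjective, with kernel
$\Ext^\bullet_U(A,k)\circ\partial=Ta$. Put $x_i:=\partial\circ b_i\circ p\in\Ext^{i+1}_U(A,A)$. Then
\[
p\circ x_{i_1}\circ\dots\circ x_{i_n}=(ab_{i_1}\cdots ab_{i_n})\circ p .
\]
In the free product $T$, the words $ab_{i_1}\cdots ab_{i_n}$ are linearly independent modulo $Ta$.
Hence the monomials in $x_1$ and $x_2$ are linearly independent.
\end{proof}

\subsection{A commuting pair with a non-flat comonoid}\label{nonflat}

The conjecture in the introduction of \cite{FK} allows mild conditions on the category, meaning a
sufficient supply of objects on which the product is exact. Such conditions are not enough unless
the coefficients are restricted as well. Recall that the cup product has the unit
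$\eta\circ\varepsilon$ in degree zero.

\begin{prop}
There is a symmetric monoidal abelian category with right exact product and enough projectives, in
which the unit is projective and the projectives are flat and closed under $\otimes$, with the
following property. It contains a cocommutative comonoid $X$ and a commutative monoid $Z$ such that
\[
\Hom(X,Z)=0,\qquad\Ext^2(X,Z)\ne0 .
\]
Thus $(X,Z)$ is a commuting pair for the half-braidings given by the symmetry, but
$\Ext^\bullet(X,Z)$ has no structure of a unital graded algebra.
\end{prop}

\begin{proof}
Let $\D$ be a symmetric finite tensor category with $\Ext^2_\D(\one,\one)\ne0$. One can take the
supermodules over an exterior algebra on one generator or, in characteristic $2$, the
representations of $\mathbb{Z}/2$. Consider the abelian category of finitely presented $k$-linear
functors $\D^{\mathrm{op}}\to\mathbf{Vec}$, with Day convolution. Its projectives are the
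representable functors $h_M$, and $h_M\otimes h_N=h_{M\otimes N}$. They are flat, because
$(h_M\otimes W)(N)=W(M^\vee\otimes N)$ for every functor $W$.

Choose a projective presentation $P_1\to P_0\to\one\to0$ in $\D$, and put
\[
X:=\coker(h_{P_1}\to h_{P_0}),\qquad Z:=\coker(h_{P_0}\to h_\one).
\]
The functor $Z$ vanishes on the projectives of $\D$, and so $h_P\otimes Z=0$ for every projective
$P$. Hence the epimorphism $\eta\colon h_\one\to Z$ induces isomorphisms $Z\simeq Z\otimes Z$. They
make $Z$ a commutative monoid, as can be checked after composing with tensor powers of $\eta$.

The natural map $\varepsilon\colon X\to h_\one$ is an isomorphism on the projectives of $\D$. Let
$W$ be a functor with a presentation by functors $h_P$ with $P$ projective, such as $X^{\otimes n}$
for $n\ge1$. Then $W\otimes\varepsilon$ is an isomorphism, and composition with $\varepsilon$ is a
bijection $\Hom(W,X)\to\Hom(W,h_\one)$. The isomorphisms $X\otimes\varepsilon$ and
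$\varepsilon\otimes X$ have the same composite with $\varepsilon$, and so they coincide. For the
same reason, their common inverse $\Delta$ is coassociative and cocommutative.

Finally, put $\Omega:=\ker(P_1\to P_0)$. Then
\[
0\to h_\Omega\to h_{P_1}\to h_{P_0}\to X\to0
\]
is a projective resolution. As $Z(P_0)=Z(P_1)=0$, we obtain $\Hom(X,Z)=0$ and
$\Ext^2(X,Z)=Z(\Omega)$. The latter is the space of stable morphisms $\Omega\to\one$, which is
$\Ext^2_\D(\one,\one)\ne0$.
\end{proof}

\appendix

\section{Tensor categories, centres, and identities}\label{app}

\subsection{Finite tensor categories}

A \emph{finite tensor category} is a rigid monoidal $k$-linear category with simple unit which, as
an abelian category, is equivalent to the finite-dimensional modules over a finite-dimensional
algebra. Its product is exact in each variable. The projective objects coincide with the injective
ones, and they form a two-sided tensor ideal \cite[\S2]{EO}.

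The Frobenius-Perron dimension $\FP$ is additive on short exact sequences, multiplicative on tensor
products, invariant under duals, and at least $1$ on simple objects \cite[\S4.5]{EGNO}. Hence
\begin{equation}\label{hombound}
\dim\Hom(V,W)\le\len(V)\len(W)\le\FP(V)\FP(W).
\end{equation}
The number $\FP(\C)\ge1$ is the sum of $\FP(S)\FP(P_S)$ over the simple objects $S$, where $P_S$ is
the projective cover. For the modules over a Hopf algebra $H$, one has $\FP(V)=\dim V$ and
$\FP(\C)=\dim H$.

A finite module category $\M$ over $\C$ is \emph{exact} if $P\otimes M$ is projective for all
projective $P\in\C$ and all $M\in\M$. In this case the internal hom functors
$\underline{\Hom}(M,-)\colon\M\to\C$ are exact \cite[\S7.9]{EGNO}. The category $\C$ is an exact
module category over itself, with $\underline{\End}(Y)=Y\otimes Y^\vee$.

\subsection{The centre}\label{appcentre}

In a rigid category every half-braiding is invertible, so that the weak centres of \cite{FK} reduce
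to the Drinfel'd centre $\ZC$. This is a braided finite tensor category with
$\FP(\ZC)=\FP(\C)^2$, and the forgetful functor $F$ is a surjective tensor functor
\cite[\S7.13 \& Thm.~7.16.6]{EGNO}. It therefore preserves projective objects
\cite[Thm.~6.1.16]{EGNO}, so that its right adjoint $I$ is exact. By \cite[Lem.~6.2.4]{EGNO},
\begin{equation}\label{FPI}
\FP(I(V))=\FP(\C)\FP(V).
\end{equation}

\subsection{Polynomial identities}\label{appPI}

A \emph{multilinear identity} of degree $n$ for an algebra is a relation
$\sum_{w\in S_n}a_wx_{w(1)}\cdots x_{w(n)}=0$, with $a_w\in k$, that holds for all elements
$x_1,\dots,x_n$. It is \emph{nonzero} if some $a_w$ is nonzero.

Shirshov's height theorem \cite{Shi,DF} holds over any field. It states that if a finitely generated
algebra satisfies a nonzero multilinear identity of degree $n$, then there is an integer $h$ such
that the algebra is spanned by the products $v_1^{m_1}\cdots v_h^{m_h}$, where $m_i\ge0$ and each
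$v_i$ is a word of length at most $n$ in the generators.

The \emph{Gelfand-Kirillov dimension} $\GK$ of an algebra is the supremum, over its
finite-dimensional subspaces $V\ni1$, of $\limsup_n\log(\dim V^n)/\log n$.

\end{document}
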